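\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Risk}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Over-parametrized deep neural networks learned by gradient descent: the exact minimax rate and a lower bound for hierarchical composition models}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bfseries Abstract}\\

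We study the over-parametrized deep neural network regression estimate of Kohler (2026), which uses the logistic activation function and learns all weights by gradient descent. For $(p,C)$--smooth regression functions and bounded conditional variance we show that, with a different range for the initial weights and a constant truncation level, its expected $L_2$ error is of the exact minimax order $n^{-2p/(2p+d)}$. This holds for every $p>0$, every design with bounded support and every depth. We then show that the result does not extend to hierarchical composition models: even in a composition of univariate functions and one sum, the exponent of the rate of the estimate is at most of order $1/d$. Under a standard hardness conjecture, the same is true of every estimate computable in polynomial time.

\section{Introduction}

\subsection{Scope of this paper}
Least squares estimates based on deep neural networks have two well-known properties. They estimate smooth functions at a nearly optimal rate, and they avoid the curse of dimensionality when the regression function is a composition of simple functions. In practice, however, networks are fitted by gradient descent. Kohler (2026) proved the first property for such an estimate, up to a factor $n^\epsilon$, and posed the second as an open problem. We ask whether the optimal rate is attained exactly, and whether the second property holds.

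\subsection{Nonparametric regression}
Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be independent and identically distributed with values in $\R^d\times\R$ and $\EXP Y^2<\infty$. An estimate $m_n$ of $m(x)=\EXP\{Y|X=x\}$ is computed from the last $n$ pairs. We measure its quality by
\[
\Risk(m_n)=\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx),
\]
where the expectation includes any randomization of the estimate.

\subsection{Rate of convergence}
\begin{definition}
Write $p=q+s$ with $q\in\N_0$ and $s\in(0,1]$. We call $m:\R^d\to\R$ $(p,C)$--smooth if all its partial derivatives of order $q$ exist and are H\"older continuous with exponent $s$ and constant $C$.
\end{definition}

For such functions and bounded conditional variance the minimax rate is $n^{-2p/(2p+d)}$ (Stone (1982); Gy\"orfi et al.\ (2002), Chapter 3). In a hierarchical composition model, $m$ is built by finitely many compositions from smooth functions, each of which has its pair (smoothness, number of arguments) in a given set $\mathcal P$. Least squares networks then attain $\max_{(p,k)\in\mathcal P}n^{-2p/(2p+k)}$ up to logarithmic factors (Schmidt-Hieber (2020), Kohler and Langer (2021)). We need only one simple example.

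\begin{definition}
For $p\ge1$ and $C>0$, let $\HH(p,C)$ consist of all functions
\[
m(x)=h_0\big(h_1(x^{(1)})+\dots+h_d(x^{(d)})\big)
\]
with $(p,C)$--smooth $h_0,\dots,h_d:\R\to[-1,1]$.
\end{definition}

This is a hierarchical composition model with $\mathcal P=\{(p,1),(pd,d)\}$. So least squares networks attain $n^{-2p/(2p+1)}$ on it, up to logarithmic factors, in every dimension; see also Horowitz and Mammen (2007).

\subsection{Learning of neural network estimates}
Kohler (2026) trains a linear combination of $K_n$ parallel networks of depth $L$ and width $r$ by gradient descent. He obtains $\Risk(m_n)\le c\cdot n^{-2p/(2p+d)+\epsilon}$ for $p\ge1/2$, provided $X$ is bounded and $\EXP e^{cY^2}<\infty$. There $L$ and $r$ grow with $p$ and $d$, and $K_n$ exceeds $n^{4r(r+1)(L-1)}$. The best later bound we know of is
\begin{equation}\label{record}
\Risk(m_n)\le c\cdot(\log n)^{4dL+3}\cdot n^{-\frac{2p}{2p+d}},\qquad L\ge\lceil\log_2(p+d)\rceil.
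\end{equation}
It was proved by Kohler, Krzy\.zak and Molinero R\"omer (2026) under the same assumptions on $X$ and $Y$, for randomly pruned networks with data-dependent step sizes.

\subsection{Main results}
Theorem \ref{th1} concerns the topology, the type of initialization and the plain gradient descent of Kohler (2026). It gives the rate $n^{-2p/(2p+d)}$, with no further factor, if the conditional variance is bounded. Under the assumptions of the two papers above it gives $(\log n/n)^{2p/(2p+d)}$. All $p>0$ and all $L,r\in\N$ are allowed, and $n^4$ subnetworks and $4n^3$ steps suffice for every $p$ and $d$. With sample splitting the exact rate is attained without knowledge of $p$ and $C$.

There are two main ingredients. If the input weights are of size $A_n$, then approximation and generalization turn out to be governed by the same frequency $A_n\log n$, so nothing is lost in balancing them. Furthermore, we replace covering numbers by a leave-one-out inequality for gradient descent.

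Theorem \ref{th2} answers the question in Remark 3 of Kohler (2026) negatively for his estimate, and for versions of it with any depth, width and inner initialization. On $\HH(p,C)$ their error is at least $n^{-4p^2/d}$ up to logarithmic factors. The proof shows that the trained network is close to a polynomial of logarithmic degree in $Y_1,\dots,Y_n$, and that such polynomials cannot detect certain functions in $\HH(p,C)$. Theorem \ref{th3} extends the conclusion to all polynomial-time estimates, conditionally on the hardness of the noisy XOR problem.

\subsection{Discussion of related results}
Nitanda and Suzuki (2021), Nguyen and M\"ucke (2024) and Zhou et al.\ (2026) prove optimal or nearly optimal rates for gradient methods. Their assumptions are formulated through the neural tangent kernel and the design, and not through classical smoothness.

Several of our tools have precedents. Lemma \ref{le2} is a version of the localization lemma of Braun et al.\ (2024). Lemma \ref{le4} combines Fourier representations of networks (Irie and Miyake (1988)), differentiation with respect to weights (Mhaskar (1996)) and random features (Rahimi and Recht (2009)). Complexity bounds from analyticity, as in Lemma \ref{le5}, are familiar for Gaussian kernels (van der Vaart and van Zanten (2009)). Leave-one-out arguments were used to remove logarithmic factors for least squares and ridge-type estimates by Forster and Warmuth (2002) and by Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy (2021, 2023). Lemma \ref{le6} carries this idea over to gradient descent.

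Lower bounds in composition models are known for linear estimates (Suzuki and Nitanda (2019)) and for Gaussian process regression (Giordano, Ray and Schmidt-Hieber (2022)). The estimates in Theorem \ref{th2} are not linear, because all weights are trained and the output is truncated. Lemma \ref{le8} adapts an argument of Kelley and Meka (2022), which builds on Kane (2011), to non-Gaussian perturbations. Our hard functions are modelled on the noisy XOR problem (Feige (2002), Alekhnovich (2003)), which Barak and Moitra (2016) related to tensor completion.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of real or complex vectors and for the operator norm of matrices, and $T_\beta z=\max\{-\beta,\min\{\beta,z\}\}$. The letters $c,c'$ denote positive constants that may change from line to line. They depend only on the fixed parameters of the statement being proved.

\subsection{Outline}
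Sections \ref{se2} and \ref{se3} contain the upper and the lower bounds. They are proved in Sections \ref{se4} and \ref{se5}.

\section{Estimation of a $(p,C)$--smooth regression function}\label{se2}

Let $\sigma(z)=1/(1+e^{-z})$. A subnetwork of depth $L$ and width $r$ is a function $g_\theta=g^{(L)}_1$, where for $i=1,\dots,r$ and $l=1,\dots,L-1$
\[
g^{(1)}_i(x)=\sigma\Big(\sum_{j=1}^d\theta^{(0)}_{i,j}x^{(j)}+\theta^{(0)}_{i,0}\Big),\qquad
g^{(l+1)}_i(x)=\sigma\Big(\sum_{j=1}^r\theta^{(l)}_{i,j}g^{(l)}_j(x)+\theta^{(l)}_{i,0}\Big).
\]
We call the $\theta^{(0)}_{i,j}$ input weights and the other components of $\theta$ hidden weights. The full network is
\[
f_\bw(x)=\sum_{k=1}^{K_n}a_k\,g_{\theta_k}(x),\qquad \bw=(a,\theta_1,\dots,\theta_{K_n}).
\]
In the initial vector $\bw^{(0)}$ the output weights $a_k$ are zero. The other weights are drawn independently of each other and of the data, the input weights uniformly from $[-A_n,A_n]$ and the hidden weights uniformly from $[-B,B]$. With $F_n(\bw)=\frac1n\sum_{i=1}^n|f_\bw(X_i)-Y_i|^2$ we put
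\begin{equation}\label{gd}
\bw^{(s+1)}=\bw^{(s)}-\lambda_n\nabla F_n(\bw^{(s)})\quad(0\le s<t_n),\qquad m_n=T_{\beta_n}f_{\bw^{(t_n)}}.
\end{equation}
We abbreviate
\[
\tau_n=K_n\lambda_nt_n,\qquad v_n=\EXP\max_{i\le n}\Var\{Y_i|X_i\}.
\]

\begin{theorem}\label{th1}
Let $p,C,B>0$, $R\ge1$, $\kappa\ge3$ and $L,r\in\N$. Suppose that $X\in[-R,R]^d$ almost surely, that $\EXP Y^2<\infty$, and that $m$ is $(p,C)$--smooth with $|m|\le C$ on $[-R,R]^d$. Let $n\ge3$,
\begin{equation}\label{cond1}
\lambda_n\le\frac1{4K_n},\qquad \lambda_nt_n\le\frac1n,\qquad n^3\le\tau_n\le n^\kappa,
\end{equation}
$(\log n)^2\le A_n\le n^{1/(2p+d)}$ and $C\le\beta_n\le\kappa\log n$. Then
\begin{equation}\label{main}
\Risk(m_n)\le c\cdot\left((A_n\log n)^{-2p}+(\beta_n^2+v_n)\cdot\frac{(A_n\log n)^d}{n}\right),
\end{equation}
where $c$ depends only on $d,p,C,B,R,\kappa,L,r$. In particular, for large $n$:

\noindent{\bfseries a)} If $\Var\{Y|X\}\le v$ almost surely, $A_n=n^{1/(2p+d)}/\log n$ and $\beta_n=C$, then
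\[
\Risk(m_n)\le c\cdot(1+v)\cdot n^{-\frac{2p}{2p+d}}.
\]
{\bfseries b)} If $\EXP e^{c'Y^2}<\infty$ for some $c'>0$, $A_n=(n/\log n)^{1/(2p+d)}/\log n$ and $\beta_n=\sqrt{\log n}$, then
\[
\Risk(m_n)=O\Big((\log n/n)^{\frac{2p}{2p+d}}\Big).
\]
\end{theorem}

\begin{remark}
Condition (\ref{cond1}) holds for $K_n=n^4$, $\lambda_n=1/(4n^4)$ and $t_n=4n^3$. For large $n$ it also holds for the values of $K_n,\lambda_n,t_n$ in Theorem 1 of Kohler (2026). So only $A_n$ and $\beta_n$ have to be changed in that estimate.
\end{remark}

\begin{remark}
The rate in a) is optimal. The bound $|m|\le C$ on the cube is no restriction in b), since $C$ can be enlarged and the estimate does not use it. Thus b) improves both the result of Kohler (2026) and the bound (\ref{record}) under their own assumptions. These assumptions allow an unbounded conditional variance, and we do not remove the logarithm in that case.
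\end{remark}

The parameters can also be chosen from the data. Put $n_1=\lceil n/2\rceil$. From the first $n_1$ observations compute the estimates with $K=n_1^4$, $\lambda=1/(4K)$ and $t=4n_1^3$, for all $A\in\{2^0,2^1,\dots,2^{\lceil\log_2n\rceil}\}$ and $\beta\in\{1,\dots,\lceil\log n\rceil\}$. Let $\hat m_n$ be the one with the smallest empirical $L_2$ risk on the remaining observations.

\begin{corollary}\label{co1}
If $X$ and $\Var\{Y|X\}$ are bounded and $m$ is $(p,C)$--smooth for some $p,C>0$, then $\Risk(\hat m_n)=O(n^{-2p/(2p+d)})$.
\end{corollary}

\section{Estimation in a hierarchical composition model}\label{se3}

We now let the depth $L_n$ and the width $r_n$ depend on $n$, and we admit any $\beta_n\in(0,\infty]$. The vector $\bw^{(0)}$ may have any distribution, as long as it is independent of the data, its output weights are zero and its hidden weights lie in $[-B_n,B_n]$. Put
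\[
\Gamma_n=(r_n(B_n+2))^{L_n-1}.
\]

\begin{theorem}\label{th2}
Let $p\ge1$, $C>0$ and $\kappa\ge1$. Define $m_n$ by (\ref{gd}), and suppose that for large $n$
\begin{equation}\label{cond2}
K_n\ge n,\qquad\lambda_n\le\frac1{4K_n},\qquad\lambda_nt_n\le\frac{\kappa}{\Gamma_n^2}.
\end{equation}
Let $Y-m(X)$ be standard normal and independent of $X$.

\noindent{\bfseries a)} If $X$ is uniform on $[0,1]^d$, then for large $n$
\[
\sup_{m\in\HH(p,C)}\Risk(m_n)\ge c\cdot n^{-4p^2/d}\cdot(\log(n+\tau_n))^{-6p^2},
\]
where $c>0$ depends only on $d,p,C,\kappa$.

\noindent{\bfseries b)} There are a distribution of $X$ on $[0,1]^d$ and a function $m\in\HH(p,C)$, neither depending on $n$, with
\[
\limsup_{n\to\infty}\;n^{4p^2/d}\cdot(\log(n+\tau_n))^{8p^2+1}\cdot\Risk(m_n)>0.
\]
\end{theorem}

\begin{remark}
Condition (\ref{cond2}) keeps the weights at a bounded distance from their initial values (Lemma \ref{le2}). It is satisfied in Theorem \ref{th1}, and in Theorem 1 of Kohler (2026) for any choice of depth, width and initial ranges. In both cases $\log(n+\tau_n)=O(\log n)$. Hence these estimates miss the rate $n^{-2p/(2p+1)}$ by a power of $n$ whenever $d>2p(2p+1)$, for example for $p=1$ and $d\ge7$. Since $\tau_n\le\kappa K_n$, this remains true for $K_n$ as large as $\exp(n^\gamma)$ with small $\gamma>0$.
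\end{remark}

Theorem \ref{th2} does not cover longer training or other algorithms. For these we have a conditional result. In the noisy $d$--XOR problem a vector $s\in\{-1,1\}^N$ is unknown. An example consists of a uniformly chosen tuple $(i_1,\dots,i_d)$ of distinct indices and the product $s_{i_1}\cdots s_{i_d}$, whose sign is flipped with probability $1/4$.

\medskip\noindent
{\bfseries Hypothesis XOR$(d,\gamma)$.} No randomized algorithm with running time polynomial in $N$ has the following property for all large $N$ and all $s$: given $\lceil N^{\gamma d}\rceil$ independent examples and a new random tuple, it outputs $s_{i_1}\cdots s_{i_d}$ with probability at least $2/3$.
\medskip

This is commonly conjectured for $d\ge3$ and $0<\gamma<1/2$; see Feldman, Perkins and Vempala (2018) and Bangachev et al.\ (2024) for evidence and discussion.

\begin{theorem}\label{th3}
Let $p\ge1$ and $C,\gamma>0$, and assume XOR$(d,\gamma)$. Then no estimate whose values are computed in time polynomial in $n$ satisfies $\Risk(m_n)=o(n^{-2p^2/(\gamma d)})$ uniformly over all distributions with $X\in[0,1]^d$, $|Y|\le1$ and $m\in\HH(p,C)$.
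\end{theorem}

\section{Proof of Theorem \ref{th1}}\label{se4}

We drop the index $n$ from $K,\lambda,t,\tau,A$, and put $\Gamma=(r(B+2))^{L-1}$ and $F_0=F_n(\bw^{(0)})=\frac1n\sum_iY_i^2$. We often use
\begin{equation}\label{spec}
u^b(1-u)^j\le(j+1)^{-b}\qquad(0\le u\le1,\ 0\le b\le2,\ j\in\N_0).
\end{equation}
This is trivial if $(j+1)u\le1$. Otherwise it follows from the case $b=2$, in which the maximum is attained at $u=2/(j+2)$. If $|\Im z|\le\pi/2$, then $\Re e^{\pm z}\ge0$, and therefore
\begin{equation}\label{strip}
|\sigma(z)|\le1,\qquad|\sigma'(z)|=|\sigma(z)\sigma(-z)|\le1,\qquad|\Im\sigma(z)|\le|\Im z|.
\end{equation}

\subsection{Neural network optimization}

The first two lemmas are also needed in Section \ref{se5}, so their constants must not depend on $L,r,B$. In both, $\bw^{(0)}$ is any real vector with zero output weights and hidden weights in $[-B,B]$.

\begin{lemma}\label{le1}
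Let $R,\Lambda\ge1$. There are $c_0\in(0,1]$ and $c$, depending only on $d,R,\Lambda$, with the following property. For $x\in[-R,R]^d$, the map $\bw\mapsto f_\bw(x)$ is holomorphic on the set of complex vectors at distance less than $c_0/\Gamma$ from the real ball $\{\|\bw-\bw^{(0)}\|\le\Lambda/\Gamma\}$. On this set $\|\nabla_\theta g_{\theta_k}(x)\|\le c\Gamma$ for all $k$, and
\[
|f_\bw(x)|\le\sqrt K\|a\|,\qquad\|\nabla_\bw f_\bw(x)\|^2\le K+c,\qquad\|\nabla^2_\bw f_\bw(x)\|\le c\Gamma.
\]
\end{lemma}

\begin{proof}
In the real ball the hidden weights are bounded by $B'=B+\Lambda/\Gamma$. Perturb each weight of a subnetwork by a complex number of modulus at most $\rho$. By (\ref{strip}) and induction, the arguments of $\sigma$ in layer $l$ have imaginary parts at most $\rho(dR+1)(r(B'+2))^{l-1}$ in modulus, as long as this bound is at most one. Since $L-1\le\Gamma$, we have $(r(B'+2))^{L-1}\le e^\Lambda\Gamma$.

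So we may take $\rho=2c_0/\Gamma$ with $2c_0=e^{-\Lambda}/(dR+1)$, and $g_\theta(x)$ is holomorphic and bounded by one under such perturbations. Cauchy's estimates along complex lines, and polarization, give $\|\nabla_\theta g_\theta\|\le c\Gamma$ and $\|\nabla_\theta^2g_\theta\|\le c\Gamma^2$ on the set in the lemma. The gradient of $f_\bw$ consists of the blocks $(g_{\theta_k},a_k\nabla g_{\theta_k})$. Its Hessian is block diagonal, with blocks of norm at most $2\|\nabla g_{\theta_k}\|+|a_k|\|\nabla^2g_{\theta_k}\|$. It remains to note that $\|a\|\le(\Lambda+1)/\Gamma$.
\end{proof}

\begin{lemma}\label{le2}
Let $X_1,\dots,X_n\in[-R,R]^d$, $b\ge1$, $\lambda\le1/(4K)$ and $\lambda tF_0\le b/\Gamma^2$. If $K$ exceeds a constant depending only on $d,R,b$, then
\[
F_n(\bw^{(s)})\le F_0\quad\text{and}\quad\|\bw^{(s)}-\bw^{(0)}\|^2\le2\lambda sF_0\qquad(s\le t).
\]
\end{lemma}

\begin{proof}
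Use Lemma \ref{le1} with $\Lambda=3\sqrt b$. On the real ball $\sqrt{F_n}\le\sqrt{F_0}+\sqrt K\Lambda/\Gamma$. Together with $\lambda\Gamma\sqrt{F_0}\le\sqrt{\lambda b}$ this gives, for large $K$,
\[
\lambda\|\nabla^2F_n\|\le2\lambda(K+c)+c\lambda\Gamma\sqrt{F_n}\le\tfrac12+c/\sqrt K\le1.
\]
Suppose the assertion holds up to some $s<t$. The next step has length at most $2\lambda\sqrt{2KF_0}\le\sqrt{2b}/\Gamma$, so it stays in the ball. By Taylor's formula,
\[
F_n(\bw^{(s+1)})\le F_n(\bw^{(s)})-\|\bw^{(s+1)}-\bw^{(s)}\|^2/(2\lambda),
\]
and the same holds for all earlier steps. Summation and the Cauchy--Schwarz inequality give the assertion for $s+1$.
\end{proof}

For the rest of Section \ref{se4} we work under the assumptions of Theorem \ref{th1}. They imply $K\ge n^4$. As $\Risk(m_n)\le4\beta_n^2$, we may assume that $n$ is large. Put $X_{n+1}=X$ and
\[
\phi(x)=\big(g_{\theta_k^{(0)}}(x)\big)_{k\le K},\qquad\phi_i=\phi(X_i),\qquad\eta=\frac{2\lambda}n,\qquad\mu=\frac1{\eta t},
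\]
\[
S=\sum_{i=1}^{n+1}\phi_i\phi_i^T,\qquad S_i=S-\phi_i\phi_i^T,\qquad\ell_i=\phi_i^T(S_i+\mu I)^{-1}\phi_i.
\]
Then $\eta\|S\|\le1$. For $y\in\R^{n+1}$ and $i\le n+1$, we consider gradient descent on the output weights alone, with observation $i$ left out:
\[
a^i_0=0,\qquad a^i_{s+1}=a^i_s+\eta\sum_{j\ne i}\phi_j(y_j-\phi_j^Ta^i_s).
\]
We write $\tilde a(y)=a_t^{n+1}$, which does not depend on $y_{n+1}$. Explicitly, $\tilde a(y)=\gamma(S_{n+1})\sum_{j\le n}y_j\phi_j$, where for $0\le u\le1/\eta$
\begin{equation}\label{filter}
\gamma(u)=\eta\sum_{j<t}(1-\eta u)^j\le\min\Big\{\frac1u,\frac1\mu\Big\}\le\frac2{u+\mu}.
\end{equation}

\begin{lemma}\label{le3}
If $F_0\le n$ and $\ell_{n+1}\le1$, then
\[
|f_{\bw^{(t)}}(X)-\phi(X)^T\tilde a(Y_1,\dots,Y_n)|^2\le c\,F_0(\log n)^2/n.
\]
\end{lemma}

\begin{proof}
Lemma \ref{le2} applies with $b=\Gamma^2$, so the output weights satisfy $\|a^{(s)}\|\le\sqrt{2\lambda tF_0}$. By Lemma \ref{le1}, the gradient of $F_n$ with respect to $(\theta_1,\dots,\theta_K)$ has norm at most $c\sqrt{F_0}\|a^{(s)}\|$ in step $s$. These weights therefore move by at most $c(\lambda t)^{3/2}F_0$ in total. Hence the vector of subnetworks in step $s$ is $\phi(x)+e_s(x)$ with $\|e_s(x)\|\le c(\lambda t)^{3/2}F_0$.

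Let $\Psi$ and $E_s$ have the rows $\phi_i^T/\sqrt n$ and $e_s(X_i)^T/\sqrt n$ $(i\le n)$, and let $\Sigma=\Psi^T\Psi$. Let $\rho_s$ be the vector with components $(Y_i-f_{\bw^{(s)}}(X_i))/\sqrt n$, so that $\|\rho_s\|^2\le F_0$. The difference $\Delta_s=a^{(s)}-a^{n+1}_s$ satisfies $\Delta_0=0$ and
\[
\Delta_{s+1}=(I-2\lambda\Sigma)\Delta_s-2\lambda\Psi^TE_sa^{(s)}+2\lambda E_s^T\rho_s.
\]
With $\varepsilon=(\lambda t)^2F_0^{3/2}$ we have $\|E_sa^{(s)}\|\le c\varepsilon$ and $\|E_s^T\rho_s\|\le c\varepsilon/\sqrt{\lambda t}$.

Put $M=(\Sigma+I/(2\lambda t))^{1/2}$. From (\ref{spec}) and $\|\Sigma\|\le K$ we get, for $j<t$,
\begin{align*}
2\lambda\|M(I-2\lambda\Sigma)^j\|&\le2\sqrt{2\lambda/(j+1)},\\
2\lambda\|M(I-2\lambda\Sigma)^j\Psi^T\|&\le\min\{2\lambda K,1/(j+1)\}+1/\sqrt{t(j+1)}.
\end{align*}
The sums of the right-hand sides over $j<t$ are at most $4\sqrt{2\lambda t}$ and $3+\log(2\tau)$. Solving the recursion gives $\|M\Delta_t\|\le c\varepsilon\log n$. Since $M^2=(S_{n+1}+\mu I)/n$, we have $\|M^{-1}\phi(X)\|^2=n\ell_{n+1}\le n$. The difference in the lemma is $e_t(X)^Ta^{(t)}+\phi(X)^T\Delta_t$, so its modulus is at most $c\varepsilon\sqrt n\log n$. Finally, $\varepsilon^2\le F_0^3/n^4\le F_0/n^2$.
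\end{proof}

\subsection{Neural network approximation}

\begin{lemma}\label{le4}
There is a vector $a^*\in\R^K$, depending only on $m$ and $\bw^{(0)}$, with
\[
\EXP\int|\phi(x)^Ta^*-m(x)|^2\,\PROB_X(dx)+\frac{\EXP\|a^*\|^2}{\lambda t}\le c\,(A\log n)^{-2p}.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be distributed like $\theta_1^{(0)}$. We construct a function $\alpha$ with
\begin{equation}\label{alpha}
\sup_{x\in[-R,R]^d}|\EXP\{\alpha(\theta)g_\theta(x)\}-m(x)|\le c(A\log n)^{-p},\qquad\EXP\alpha(\theta)^2\le c\,n^3(A\log n)^{-2p}.
\end{equation}
Then $a_k^*=\alpha(\theta_k^{(0)})/K$ has the required property. Indeed, the variance of $\phi(x)^Ta^*$ and $\EXP\|a^*\|^2$ are both at most $\EXP\alpha^2/K$, and $K\ge\tau\ge n^3$.

Let $H=(L-1)r(r+1)$ be the number of hidden weights, and put
\[
\epsilon=\frac{2-2/(2p+d)}{H+10}>0,\qquad s=\epsilon\log n,\qquad\Omega=\frac{sA}{4dR}.
\]

In the {\itshape first step} we smooth $m$. The Taylor polynomial of $m$ at zero is bounded by $c$ on $[-R,R]^d$, so its coefficients are bounded by $c$. Multiplying $m$ by a fixed smooth cutoff therefore gives a bounded $(p,c)$--smooth function with compact support that equals $m$ on $[-R,R]^d$. Take an even real Schwartz function whose Fourier transform is supported in $[-1,1]^d$ and equals one near zero. It has integral one and all its higher moments vanish. Convolution with this kernel at bandwidth $1/\Omega$ yields a real function
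\[
m_\Omega(x)=\int_{[-\Omega,\Omega]^d}\hat m(\omega)e^{i\omega^Tx}d\omega .
\]
Here $\int|\hat m|^2\le c$ by Plancherel's theorem, and $|m_\Omega-m|\le c\Omega^{-p}$ on $[-R,R]^d$ by Taylor's formula. We set $\hat m=0$ outside $[-\Omega,\Omega]^d$.

In the {\itshape second step} we represent $m_\Omega$ by the neuron $g_1^{(1)}(x)=\sigma(u^Tx+b)$, where $(u,b)$ is uniform on $[-A,A]^{d+1}$. The characteristic function of the logistic distribution gives
\[
\int\sigma'(z+b)e^{-isb}db=e^{isz}\frac{\pi s}{\sinh(\pi s)}.
\]
Let $\chi:\R\to[0,1]$ be smooth, equal to one on $[-1/2,1/2]$ and supported in $[-1,1]$, and put
\[
Q(b)=-\frac{\sinh(\pi s)}{\pi s}\cdot\frac d{db}\big(\chi(b/A)e^{-isb}\big).
\]
Then $|Q|\le ce^{\pi s}$, and integration by parts shows
\[
\Big|\int_{-A}^AQ(b)\sigma(z+b)\,db-e^{isz}\Big|\le2e^{\pi s-A/4}\qquad(|z|\le A/4).
\]
Define $\alpha_0(u,b)=(2A)^{d+1}s^d\,\Re(\hat m(su)Q(b))$. If $\hat m(su)\ne0$, then $u\in[-A,A]^d$ and $|u^Tx|\le A/4$ for $x\in[-R,R]^d$. Substituting $\omega=su$ and using $(\log n)^2\le A\le n$, we get
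\begin{gather*}
|\EXP\{\alpha_0\,\sigma(u^Tx+b)\}-m_\Omega(x)|\le c\,\Omega^{d/2}e^{\pi s-A/4}\le1/n,\\
\EXP\alpha_0^2\le cA^{d+2}s^de^{2\pi s}\le cA^{d+2}n^{7\epsilon}\le cn^3.
\end{gather*}

In the {\itshape third step} we extract this neuron from the subnetwork. If $L=1$, put $\alpha_1=1$. Otherwise let $\vartheta\in[-B,B]^H$ be the vector of hidden weights, with first component $\theta^{(1)}_{1,1}$. Let $\bar\vartheta$ be the point with $\theta^{(l)}_{1,1}=B/2$ for $2\le l\le L-1$ and all other hidden weights zero. By the chain rule,
\[
\frac{\partial g_\theta(x)}{\partial\vartheta_1}\Big|_{\vartheta=\bar\vartheta}=c_*\,\sigma(u^Tx+b)
\]
with a constant $c_*>0$. Put $J=\lceil3/\epsilon\rceil$ and $\rho=n^{-\epsilon}$, so that $\rho\le B/2$ for large $n$. Choose a bounded function $k$ supported in $[-1,1]^H$ such that $\int kP=\partial_1P(0)$ for all polynomials $P$ of degree at most $J$, and set
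\[
\alpha_1(\vartheta)=c_*^{-1}(2B)^H\rho^{-H-1}k((\vartheta-\bar\vartheta)/\rho).
\]
The outputs of the first layer lie in $[0,1]$. So the derivatives of $g_\theta(x)$ of order $J+1$ in $\vartheta$ are bounded, uniformly in $x$ and the input weights. By Taylor's formula, the expectation of $\alpha_1g_\theta(x)$ over $\vartheta$ differs from $\sigma(u^Tx+b)$ by at most $c\rho^J\le cn^{-3}$. Moreover, $\EXP\alpha_1^2\le c\rho^{-H-2}$.

Now put $\alpha=\alpha_0\alpha_1$. The first bound in (\ref{alpha}) follows from the three steps, because $\EXP|\alpha_0|\le cn^{3/2}$ and $1/n\le c(A\log n)^{-p}$. The second follows from
\[
(A\log n)^{2p}\,\EXP\alpha^2\le cA^{2p+d+2}n^{(H+10)\epsilon}\le cn^3.\qedhere
\]
\end{proof}

\subsection{Neural network generalization}

\begin{lemma}\label{le5}
Almost surely, $\sum_{i=1}^{n+1}\min\{\ell_i,1\}\le c\,(A\log n)^d$.
\end{lemma}

\begin{proof}
By (\ref{strip}), each component of $\phi$ is holomorphic and bounded by one on the set where $|\Im x^{(j)}|\le1/(dA\Gamma)$ for all $j$. This set contains the product of $d$ Bernstein ellipses around $[-R,R]$ with parameter $e^{c'/A}$. Hence the coefficient with index $\nu\in\N_0^d$ in the tensor Chebyshev expansion is at most $2^de^{-c'|\nu|/A}$ in modulus. Keeping the terms with $\max_j\nu_j<q$ causes an error of at most $cA^de^{-c'q/A}$ on $[-R,R]^d$. For $q=\lceil cA\log n\rceil$ with $c$ large, this is at most $\tau^{-1/2}$.

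Thus the matrix $\Phi$ with rows $\phi_1^T,\dots,\phi_{n+1}^T$ has squared Frobenius distance at most $(n+1)K/\tau\le4\mu$ from a matrix of rank at most $q^d$. So the eigenvalues of $S=\Phi^T\Phi$, apart from the $q^d$ largest, sum to at most $4\mu$. By the Sherman--Morrison formula,
\[
\sum_i\min\{\ell_i,1\}\le2\sum_i\frac{\ell_i}{1+\ell_i}=2\operatorname{tr}\big(S(S+\mu I)^{-1}\big)\le2q^d+8.\qedhere
\]
\end{proof}

The next inequality is deterministic and uses only $\eta\|S\|\le1$.

\begin{lemma}\label{le6}
For all $y\in\R^{n+1}$ and $a^*\in\R^K$,
\[
\sum_{i:\,\ell_i\le1}|y_i-\phi_i^Ta_t^i|^2\le74\,\big(\|y-\Phi a^*\|^2+\mu\|a^*\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $a_s$ be the same iteration with no observation left out. Its residuals are $\rho_s=y-\Phi a_s=(I-\eta\Phi\Phi^T)^sy$. We have
\[
a_{s+1}-a^i_{s+1}=(I-\eta S_i)(a_s-a_s^i)+\eta\phi_i\rho_{s,i},
\]
and therefore
\[
y_i-\phi_i^Ta^i_t=\rho_{t,i}+\sum_{s<t}k_s\rho_{s,i},\qquad k_s=\eta\,\phi_i^T(I-\eta S_i)^{t-1-s}\phi_i.
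\]
The $k_s$ are nonnegative and nondecreasing in $s$, and by (\ref{filter}) their sum is at most $2\ell_i$. If $\ell_i\le1$, it follows that $k_0+\dots+k_s\le2(s+1)/t$. Summation by parts then gives
\begin{equation}\label{abel}
|y_i-\phi_i^Ta_t^i|\le3|\rho_{t,i}|+\frac2t\sum_{s<t}(s+1)\,|\rho_{s,i}-\rho_{s+1,i}|.
\end{equation}
Write $y=e+\Phi a^*$. From (\ref{spec}) with $b=0,\frac12,1,\frac32$ we obtain
\[
\|\rho_t\|\le\|e\|+\sqrt\mu\|a^*\|,\qquad\|\rho_s-\rho_{s+1}\|\le\frac{\|e\|}{s+1}+\frac{\|a^*\|}{\sqrt\eta\,(s+1)^{3/2}}.
\]
By the triangle inequality, the vector of the right-hand sides of (\ref{abel}) has norm at most $5\|e\|+7\sqrt\mu\|a^*\|$. Squaring gives the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Put $\ell=\ell_{n+1}$, $\bar m=(m(X_i))_{i\le n}$ and $\bar\varepsilon=(Y_i-m(X_i))_{i\le n}$. Since $\tilde a$ is linear and $|m|\le\beta_n$ on the cube,
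\[
\Risk(m_n)\le4\beta_n^2\big(\PROB\{\ell>1\}+\PROB\{F_0>n\}\big)+3(I_1+I_2+I_3),
\]
where
\begin{align*}
I_1&=\EXP\big\{|f_{\bw^{(t)}}(X)-\phi(X)^T\tilde a(\bar m+\bar\varepsilon)|^2\,1_{\{\ell\le1,\,F_0\le n\}}\big\},\\
I_2&=\EXP\big\{|\phi(X)^T\tilde a(\bar\varepsilon)|^2\,1_{\{\ell\le1\}}\big\},\qquad
I_3=\EXP\big\{|\phi(X)^T\tilde a(\bar m)-m(X)|^2\,1_{\{\ell\le1\}}\big\}.
\end{align*}
Given $\bw^{(0)}$, the points $X_1,\dots,X_{n+1}$ are exchangeable. So Lemma \ref{le5} gives
\[
\PROB\{\ell>1\}\le\EXP\min\{\ell,1\}\le c(A\log n)^d/n.
\]
We have $\EXP F_0\le C^2+v_n$ and $(A\log n)^d\ge(\log n)^3$. Markov's inequality and Lemma \ref{le3} yield
\[
\beta_n^2\,\PROB\{F_0>n\}+I_1\le c(1+v_n)(\log n)^2/n\le c(1+v_n)(A\log n)^d/n.
\]

Let $V=\max_{i\le n+1}\Var\{Y_i|X_i\}$, so that $\EXP V\le2v_n$. Given $\bw^{(0)}$ and $X_1,\dots,X_{n+1}$, the components of $\bar\varepsilon$ are independent and centred. By (\ref{filter}), the conditional second moment of $\phi(X)^T\tilde a(\bar\varepsilon)$ is at most
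\[
V\cdot\phi(X)^T\gamma(S_{n+1})^2S_{n+1}\phi(X)\le2V\ell.
\]
As $V$ is symmetric in $X_1,\dots,X_{n+1}$, Lemma \ref{le5} gives
\[
I_2\le\frac2{n+1}\EXP\Big\{V\sum_i\min\{\ell_i,1\}\Big\}\le c\,v_n\frac{(A\log n)^d}n.
\]

Finally, apply Lemma \ref{le6} with $y_i=m(X_i)$ and the vector $a^*$ of Lemma \ref{le4}. Exchangeability and $\mu/(n+1)\le1/(\lambda t)$ give $I_3\le c(A\log n)^{-2p}$. This proves (\ref{main}).

Part a) follows from $v_n\le v$. In b), Jensen's inequality gives $e^{c'v_n}\le n\,\EXP e^{c'Y^2}$, so $v_n=O(\log n)$. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{co1}]
Choose $R$ and enlarge $C$ so that the assumptions of Theorem \ref{th1} on $(X,Y)$ hold. Condition on the $O((\log n)^2)$ candidates $f$. Let $e_f=\int|f-m|^2d\PROB_X$, and let $W_f$ be the mean of $|f(X_i)-Y_i|^2-|m(X_i)-Y_i|^2$ over $i>n_1$. Then $\EXP W_f=e_f$ and $\Var\,W_f\le c(\log n)^2e_f/n$. Because $(u-b)_+\le u^2/(4b)$ for $b>0$, the variable
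\[
Z=\sum_f(|W_f-e_f|-e_f/2)_+
\]
has expectation at most $c(\log n)^4/n$. For every candidate $f$,
\[
e_{\hat m_n}/2-Z\le W_{\hat m_n}\le W_f\le3e_f/2+Z.
\]
For large $n$, one candidate has $\beta=\lceil C\rceil$ and $A$ within a factor two of $n_1^{1/(2p+d)}/\log n_1$. Apply (\ref{main}) to it.
\end{proof}

\section{Proof of Theorems \ref{th2} and \ref{th3}}\label{se5}

\subsection{Gradient descent as a polynomial in the responses}

Fix $\bw^{(0)}$ as in Section \ref{se3} and $x,x_1,\dots,x_n\in[0,1]^d$. For $y\in\R^n$, let $H(y)$ be the value $f_{\bw^{(t)}}(x)$ obtained from the data $(x_i,y_i)_{i\le n}$.

\begin{lemma}\label{le7}
Assume (\ref{cond2}). There are constants $c,c'$, depending only on $d$ and $\kappa$, such that the following holds if $n\ge c$. For each $D\in\N$ there is a real polynomial $P$ of degree at most $D$ with
\[
|H(y)-P(y)|\le c\sqrt\tau\,e^{-c'D}\qquad\text{whenever }\|y\|^2\le200n.
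\]
\end{lemma}

\begin{proof}
Fix such a $y$. In the {\itshape first step} we continue $z\mapsto H(zy)$ holomorphically to a rectangle that depends only on $d$ and $\kappa$.

Let $\mathbf f(\bw)=(f_\bw(x_i))_i/\sqrt n$, let $J(\bw)$ be its Jacobian, and let $\mathbf y=y/\sqrt n$. For the responses $zy$ a gradient step reads
\[
\bw\mapsto\bw-2\lambda J(\bw)^T(\mathbf f(\bw)-z\mathbf y),
\]
and we use this formula, without conjugation, for complex $z$ as well. Write $z=z_0+i\zeta$ with $|z_0|<2$ and $|\zeta|\le1$. Let $\bw_s$ be the iterates for $z_0$, and $\bw_s+\Delta_s$ those for $z$. By Lemma \ref{le2} with $b=800\kappa$, the residual $\rho=\mathbf f(\bw_s)-z_0\mathbf y$ satisfies $\|\rho\|^2\le800$, and $\|\bw_s-\bw^{(0)}\|^2\le1600\lambda t$. We can therefore use Lemma \ref{le1} with $\Lambda=40\sqrt\kappa$.

Suppose that $\Gamma\|\Delta_s\|<c_0$. Put $J=J(\bw_s)$, which is real and satisfies $\|J\|^2\le2K$, and put
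\[
q=\|J\Delta_s\|,\qquad e=\Gamma\|\Delta_s\|+|\zeta|\le2.
\]
By Lemma \ref{le1},
\[
J(\bw_s+\Delta_s)=J+E,\qquad\mathbf f(\bw_s+\Delta_s)-z\mathbf y=\rho+J\Delta_s+u,
\]
with $\|E\|\le ce$ and $\|u\|\le c\Gamma\|\Delta_s\|^2+c|\zeta|\le ce$. Hence
\[
\Delta_{s+1}=\Delta_s-2\lambda\big(J^T(J\Delta_s+u)+h\big),\qquad h=E^T(\rho+J\Delta_s+u),
\]
where $\|h\|\le c(e+q)$. For large $K$ the vector in the outer brackets has norm at most $\sqrt{3K}(q+ce)$. Expanding the square and using $12\lambda^2K\le3\lambda$, we find
\begin{equation}\label{stab}
\|\Delta_{s+1}\|^2\le\|\Delta_s\|^2-4\lambda q^2+c\lambda e(e+q)+3\lambda(q+ce)^2\le\|\Delta_s\|^2+c\lambda e^2.
\end{equation}
So $\Gamma^2\|\Delta_s\|^2+\zeta^2$ grows by a factor of at most $1+c\lambda\Gamma^2$ in each step, and by (\ref{cond2}) it stays below $\exp(c\kappa)\zeta^2$. If $|\zeta|<\zeta_0=c_0\exp(-c\kappa/2)$, induction shows that $\Gamma\|\Delta_s\|<c_0$ for all $s\le t$.

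Summing (\ref{stab}) gives $\|\Delta_t\|^2\le c\lambda t$. Thus $H(zy)$ is holomorphic on $\mathcal V=\{|\Re z|<2,\ |\Im z|<\zeta_0\}$, and by Lemma \ref{le1} it is bounded there by $c\sqrt{K\lambda t}=c\sqrt\tau$.

In the {\itshape second step} we construct $P$. Let $\varphi$ map the unit disc conformally onto $\mathcal V$ with $\varphi(0)=0$, and let $z_1=\varphi^{-1}(1)$. Write $H(\varphi(z)y)=\sum_jb_j(y)z^j$. Cauchy's estimates give $|b_j(y)|\le c\sqrt\tau$. Each $b_j(y)$ is a linear combination, with coefficients depending only on $\varphi$, of the derivatives of $z\mapsto H(zy)$ at zero up to order $j$. Since $H$ is smooth on $\R^n$, the derivative of order $k$ is a homogeneous polynomial of degree $k$ in $y$. As $|z_1|<1$, the polynomial $P=\Re\sum_{j\le D}b_jz_1^j$ satisfies the assertion.
\end{proof}

\subsection{Functions which polynomials cannot detect}

For a polynomial $P$ on $\R^n$, let $\|\nabla^jP(y)\|^2$ be the sum of the squares of all its partial derivatives of order $j$ at $y$. We use the following result of Kelley and Meka (2022) (Lemma 1.6 in arXiv:2103.14134, with failure probability $0.01$). There is an absolute constant $c_1$ such that, for every $P$ of degree at most $D$ and a standard normal vector $G$ in $\R^n$,
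\begin{equation}\label{KM}
\PROB\big\{\|\nabla^jP(G)\|\le c_1D^3\|\nabla^{j-1}P(G)\|\text{ for }j=1,\dots,D\big\}\ge0.99.
\end{equation}

\begin{lemma}\label{le8}
Let $P$ and $G$ be as above. Let $Z=(Z_1,\dots,Z_n)$ be independent of $G$. Suppose that each $Z_i$ is symmetric with values in $[-1,1]$, and that any $2D$ of the $Z_i$ are independent. If $0<\delta\le1/(110c_1D^3)$, there is a measurable function $\varsigma:\R^n\to\{-1,1\}$ with
\[
\PROB\{\varsigma(G)\,P(G+\delta Z)<0\}\le0.02.
\]
\end{lemma}

\begin{proof}
Put $\bar P(y)=\EXP P(y+\delta Z)$. The mean and variance of $P(y+\delta Z)$ involve at most $2D$ of the $Z_i$ at a time. To compute them we may therefore take all $Z_i$ independent.

Let $M_i(s)=\EXP e^{sZ_i}$. For complex $|s|\le1$, symmetry gives $|M_i(s)-1|\le\cosh1-1<0.55$. Expand
\[
e^{sz}/M_i(s)=\sum_{k\ge0}Q_{i,k}(z)s^k.
\]
Then $Q_{i,0}=1$ and $\EXP Q_{i,k}(Z_i)=0$ for $k\ge1$. By Cauchy's estimates, $|Q_{i,k}|\le7$ on $[-1,1]$. On polynomials we have $\bar P=\prod_iM_i(\delta\partial_i)P$ and $P(\cdot+\delta z)=\prod_ie^{\delta z_i\partial_i}P$, so
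\[
P(y+\delta Z)=\sum_{\nu\in\N_0^n}\delta^{|\nu|}\,\partial^\nu\bar P(y)\prod_iQ_{i,\nu_i}(Z_i).
\]
Terms whose indices $\nu$ have different supports are orthogonal. The weights $2^{-|\nu|}$ sum to one over all $\nu$ with a given support. The Cauchy--Schwarz inequality therefore gives
\[
\Var\,P(y+\delta Z)\le\sum_{\nu\ne0}(98\delta^2)^{|\nu|}|\partial^\nu\bar P(y)|^2\le\sum_{j=1}^D(10\delta)^{2j}\|\nabla^j\bar P(y)\|^2.
\]
Apply (\ref{KM}) to $\bar P$. With probability at least $0.99$, the right-hand side at $y=G$ is at most $\bar P(G)^2\sum_{j\ge1}11^{-2j}=\bar P(G)^2/120$. Let $\varsigma$ be the sign of $\bar P$, with value $1$ at its zeros, and use Chebyshev's inequality given $G$.
\end{proof}

Let $\chi:\R\to[0,1]$ be smooth, equal to one on $[0,1]$ and supported in $(-1,2)$. For $N\in\N$ and independent variables $\xi_{j,k}$, uniform on $[0,2\pi]$, define
\[
\psi_j(u)=\sum_{k=0}^N\xi_{j,k}\,\chi(Nu-k),\qquad U(x)=\sum_{j=1}^d\psi_j(x^{(j)}).
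\]
Then $0\le\psi_j\le6\pi$, and the $k$-th derivative of $\psi_j$ is bounded by a constant times $N^k$. For each $x\in[0,1]^d$, the variable $U(x)$ is uniform modulo $2\pi$, because one of the $\xi_{j,k}$ enters it with coefficient one.

\begin{lemma}\label{le9}
Let $N\ge1600Dn^{2/d}$, and let $X_1,\dots,X_n$ be independent and uniform on $[0,1]^d$. With probability at least $0.98$, their values $x_1,\dots,x_n$ are such that any $2D$ of the variables $\cos U(x_i)$ are independent.
\end{lemma}

\begin{proof}
Call $i$ isolated in a set $I$ of indices if there is a $j$ with $|x_i^{(j)}-x_{i'}^{(j)}|>2/N$ for all $i'\in I\setminus\{i\}$. In this case the variable $\xi_{j,k}$ with $k=\lfloor Nx_i^{(j)}\rfloor$ enters $U(x_i)$ with coefficient one, and it does not enter the other $U(x_{i'})$. So $\cos U(x_i)$ is independent of the family of these other variables. By induction, it suffices that every $I$ with $2\le|I|\le2D$ has an isolated element.

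Let $|I|=s$ and fix $j$. A graph without isolated vertices has a dominating set containing at most half of the vertices. So if coordinate $j$ isolates no element, there are $\lfloor s/2\rfloor$ points such that each remaining point is within $2/N$ of one of them in this coordinate. This has probability at most $2^s(2s/N)^{s/2}=(8s/N)^{s/2}$. The coordinates are independent. Hence the probability that some $I$ has no isolated element is at most
\[
\sum_{s=2}^{2D}n^s(16D/N)^{sd/2}\le\sum_{s\ge2}10^{-s}<0.02.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

{\bfseries a)} Put
\[
D=\lceil c_2\log(n+\tau_n)\rceil,\qquad N=\lceil1600\,n^{2/d}D^3\rceil,\qquad\delta=c_4N^{-p^2},
\]
\[
h_j=c_3N^{-p}\psi_j\quad(j=1,\dots,d),\qquad h_0(z)=\delta\cos(N^pz/c_3).
\]
A function whose $k$-th derivative is bounded by $b\,\omega^{k-p}$ for $k=\lceil p\rceil-1$ and $k=\lceil p\rceil$, with some $\omega>0$, is $(p,2b)$--smooth. We apply this with $\omega=N$ and with $\omega=N^p$. If first $c_3$ and then $c_4$ are chosen small enough, it follows that $m=\delta\cos U$ lies in $\HH(p,C)$ for all values of $\xi=(\xi_{j,k})$. Since $p\ge1$, we can also ensure $\delta\le1/(110c_1D^3)$. We choose $c_2$ so large that the error in Lemma \ref{le7} is at most $\delta/(4n)$ for large $n$.

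Draw $\xi$ at random, independently of everything else. Condition on $\bw^{(0)}$, on $X$, and on values of $X_1,\dots,X_n$ with the property in Lemma \ref{le9}. The vector of responses is $y=G+\delta Z$, where $Z_i=\cos U(X_i)$ and $G$ is standard normal and independent of $\xi$. Take $P$ from Lemma \ref{le7} and $\varsigma$ from Lemma \ref{le8}. Consider the three events
\[
\|y\|^2\le200n,\qquad\varsigma(G)P(y)\ge0,\qquad\varsigma(G)m(X)\le-\delta/2.
\]
The first has probability at least $0.99$ by Markov's inequality, and the second at least $0.98$. The third has probability $1/3$, because $U(X)$ is uniform modulo $2\pi$ and independent of $G$. So all three occur with probability at least $0.3$.

In that case $\varsigma(G)f_{\bw^{(t)}}(X)\ge-\delta/4$, and truncation preserves this inequality. Removing the conditioning, we get
\begin{equation}\label{quarter}
\PROB\{|m_n(X)-m(X)|\ge\delta/4\}\ge0.98\cdot0.3\ge1/4.
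\end{equation}
The average of $\Risk(m_n)$ over $\xi$ is thus at least $\delta^2/64$, which proves a).

\medskip\noindent
{\bfseries b)} We place one copy of this construction at each of infinitely many scales. For $l\in\N$ let $n_l=2^{2^l}$, let $D_l$ and $N_l$ be the values of $D$ and $N$ for $n=n_l$, and put $\delta_l=c_4(2^lN_l)^{-p^2}$. For each $l$ take functions $\psi_{j,l}$ and $U_l$ as above with $N=N_l$, independently for different $l$. With probability $2^{-l}$, let $X$ be uniform on the cube $\mathcal C_l=[2^{-l},\frac54 2^{-l}]^d$. Let $\omega:\R\to[0,1]$ be smooth, equal to one on $[1,5/4]$ and supported in $[0.9,1.4]$, and define
\begin{align*}
h_j(u)&=c_3\sum_l2^{-lp}\,\omega(2^lu)\big(1+N_l^{-p}\psi_{j,l}(4(2^lu-1))\big),\\
h_0(z)&=\sum_l\delta_l\,\omega\big(2^{lp}z/(c_3d)\big)\cos\big(N_l^p(2^{lp}z/c_3-d)\big).
\end{align*}
In each series the summands have disjoint supports, and their derivatives of order less than $p$ tend to zero uniformly. For small $c_3$ and $c_4$, all summands are $(p,C/2)$--smooth and bounded by one. Hence the sums are $(p,C)$--smooth, and $m\in\HH(p,C)$. Since $6\pi N_l^{-p}\le1/4$, on $\mathcal C_l$ we have
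\[
m(x)=\delta_l\cos U_l\big(4(2^lx^{(1)}-1),\dots,4(2^lx^{(d)}-1)\big).
\]
In particular, the values of $m$ on the other cubes do not depend on $U_l$.

Let $n=n_l$ with $l$ large. Condition on $X\in\mathcal C_l$, on the functions with index different from $l$, and on which $X_i$ fall into $\mathcal C_l$. After rescaling, Lemma \ref{le9} applies to these at most $n$ points. Given the design, the responses are $y=\bar y+G+\delta_lZ$. Here $Z_i=0$ and $\bar y_i=m(X_i)$ is fixed for $X_i\notin\mathcal C_l$, and $\bar y_i=0$ otherwise. Since $\delta/n\le\delta_l\le\delta$, the argument for (\ref{quarter}) applies, with Lemma \ref{le8} used for $P(\bar y+\cdot)$.

Let $\xi$ now denote the family of all random coefficients, and put
\[
\pi_l(\xi)=\PROB\{|m_{n_l}(X)-m(X)|\ge\delta_l/4\mid X\in\mathcal C_l,\ \xi\}.
\]
We have shown that $\EXP\pi_l\ge1/4$ for large $l$. By Fatou's lemma applied to $1-\pi_l$, some fixed $\xi$ satisfies $\limsup_l\pi_l(\xi)\ge1/4$. For this $\xi$ we have $\Risk(m_{n_l})\ge2^{-l}\pi_l(\xi)\delta_l^2/16$. As $2^l=\log_2n_l$,
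\[
2^{-l}\delta_l^2\ge c\,n_l^{-4p^2/d}(\log(n_l+\tau_{n_l}))^{-8p^2-1},
\]
which proves b). \hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}

Let $\chi_0$ be smooth and supported in $(-1/2,1/2)$, with $\chi_0(0)=1$. Let $\delta$ be a power of two between $c_4N^{-p^2}/2$ and $c_4N^{-p^2}$. We turn an example with tuple $(i_1,\dots,i_d)$ and label $b$ into $X=(i_1,\dots,i_d)/N$ and $Y=\delta b$. Put
\[
h_j(u)=c_3\pi N^{-p}\sum_{i:\,s_i=-1}\chi_0(Nu-i),\qquad h_0(z)=\frac\delta2\cos(N^pz/c_3).
\]
For small $c_3,c_4$ these functions define some $m\in\HH(p,C)$, as in the proof of Theorem \ref{th2} a). They satisfy
\[
m(X)=\frac\delta2\,s_{i_1}\cdots s_{i_d}=\EXP\{Y|X\}.
\]
Apply the estimate to $n=\lceil N^{\gamma d}\rceil$ examples, and output the sign of $m_n(X)$ for the new tuple. This takes time polynomial in $N$, and the answer is wrong with probability at most $4\Risk(m_n)/\delta^2$. If $\Risk(m_n)=o(n^{-2p^2/(\gamma d)})$ uniformly, this probability tends to zero uniformly in $s$, which contradicts XOR$(d,\gamma)$. \hfill$\Box$

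\end{document}
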